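\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{brownscriterion}{Brown's Criterion}
\newtheorem*{artinstheorem}{Artin's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\F}{F}
\newcommand{\Vbr}{V_{\operatorname{br}}}
\newcommand{\Fbr}{F_{\operatorname{br}}}
\newcommand{\Poset}{\mathcal{P}}
\newcommand{\grpd}{\mathscr{S}}
\newcommand{\Desc}{\mathcal{D}}
\newcommand{\Cham}{\mathcal{C}}
\newcommand{\For}{\mathcal{F}}
\newcommand{\Old}{\mathcal{O}}
\newcommand{\match}{\mathcal{M}}
\newcommand{\defeq}{\mathrel{\vcentcolon =}}
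\numberwithin{equation}{section}

\begin{document}

\title[A combing proof for the braided Thompson's groups]
{A combing proof of type~$\F_\infty$\\ for the braided Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bux, Fluch, Marschler, Witzel and
Zaremsky that $\Vbr$ and $\Fbr$ are of type~$\F_\infty$. One argument covers
both groups, and it involves no surfaces or arc complexes. The descending
links are built one chamber at a time, in an order that comes from Artin's
combing of pure braids.
\end{abstract}

\maketitle

\noindent
To be of \emph{type} $\F_\infty$, a group must have a classifying space with
only finitely many cells of each dimension. Thompson's groups have this
property \cite{brown87}, and so do the braid groups $B_n$ and the pure braid
groups $PB_n$. The group $\Vbr$ of Brin \cite{brin07} and Dehornoy
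\cite{dehornoy06} combines the two families: its elements are pairs of binary
trees whose leaves are joined by a braid. Allowing only pure braids gives the
subgroup $\Fbr$ of Brady, Burillo, Cleary and Stein \cite{brady08}. Finite
presentations were found in \cite{brin06,brady08}, and the higher finiteness
properties were settled by Bux, Fluch, Marschler, Witzel and Zaremsky
\cite{bux16}. The purpose of this note is to give an elementary proof of their
result.

\begin{maintheorem}
Both $\Vbr$ and $\Fbr$ are of type~$\F_\infty$.
\end{maintheorem}

As usual for relatives of Thompson's groups, the difficulty is to show that
certain descending links are highly connected. In \cite{bux16} these are taken
in a cube complex, the Stein space, and are mapped onto complexes of arcs on a
disk. The arc complexes are analyzed by surgery on arcs, Morse theory and a
lemma on simplexwise injective maps, and Quillen's fiber theorem carries the
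result back to the links. The more general treatments of Thumann
\cite{thumann17}, Witzel \cite{witzel19} and Skipper and Wu \cite{skipper23}
also pass through complexes of arcs or disks.

We use none of these tools. A descending link is a union of copies of one
finite complex, which we call chambers, with one chamber for each braid. If the
braids are well-ordered, we can add the chambers one by one, and the only issue
is how each chamber meets its predecessors. This is controlled by the following
fact. A \emph{cabling} of a braid is the result of replacing each strand with a
ribbon of parallel strands.

\begin{theorem*}[Theorem~\ref{thm:five}]
There is a well-order $\prec$ on $B_n$ with the following property. Suppose
that $gh\prec g$, where $h$ is a cabling. Then $ga\prec g$ for a cabling $a$
with at most five ribbons, each of which begins at a union of ribbons of~$h$.
If $h$ is pure then $a$ can be chosen pure.
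\end{theorem*}

The order is lexicographic in Artin's normal form \cite{artin47}, and the proof
comes down to the behavior of distances along a geodesic in a tree. Since five
does not depend on $n$, each chamber meets its predecessors in a union of
subcomplexes that are nearly as large as the chamber itself. An easy induction
shows that such a union is highly connected.

Apart from this theorem and its use, the ingredients are known. The strategy of
acting on a directed poset is Brown's \cite{brown87}. The poset for the braided
groups and the description of descending links by braids and forests come from
\cite{bux16}, and sets of cabled braids appear in Zaremsky's appendix to that
paper. We prove what we need about them. Adding chambers in order is the idea
behind shellability and the ``union of chambers'' arguments of Davis
\cite{davis08}, Paris \cite{paris14} and Hepworth \cite{hepworth16}. The
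closest such argument that we know is Boyd's \cite{boyd20}, for complexes
attached to Artin monoids. For $\Fbr$ our connectivity bound is the one
obtained in \cite{bux16}. For $\Vbr$ it grows like $n/4$ rather than $n/3$,
which makes no difference to the Main Theorem. We do not reprove the results of
\cite{bux16} on arc complexes.

\medskip

Section~\ref{sec:groups} defines the groups and the poset.
Section~\ref{sec:complex} checks the routine hypotheses of Brown's Criterion
and cuts the descending links into chambers. The well-order is constructed in
Section~\ref{sec:combing} and applied to the descending links in
Section~\ref{sec:links}. Section~\ref{sec:proof} assembles the proof of the
Main Theorem.


\section{The braided Thompson's groups}\label{sec:groups}

We treat the two groups together. Throughout, either $G_n=B_n$ for all $n$ and
$G=\Vbr$, or $G_n=PB_n$ for all $n$ and $G=\Fbr$. Braids are drawn from top to
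bottom, the product $bc$ has $b$ on top, and strands are numbered by their top
endpoints. We write $[n]\defeq\{1,\dots,n\}$.

\subsection{Cabling}

A subset $J\subseteq[n-1]$ divides $[n]$ into $m=n-|J|$ intervals
$I_1<\dots<I_m$, called the \emph{blocks} of $J$, by the rule that $j$ and
$j+1$ share a block exactly when $j\in J$. For $b\in B_m$ let
$\kappa_J(b)\in B_n$ be the braid obtained by replacing the $r$th strand of
$b$, for each $r$, with an untwisted ribbon of $|I_r|$ parallel strands. The
braid $\kappa_J(b)$ is pure if and only if $b$ is, and $\kappa_J$ restricts to
a homomorphism $PB_m\to PB_n$. Set
\[
G_n^{(J)}\defeq\kappa_J(G_m)\subseteq G_n .
\]
This set contains the trivial braid but need not be a subgroup. We have
$G_n^{(\emptyset)}=G_n$. A wide ribbon can be divided into narrower ones, so
\begin{equation}\label{eq:monotone}
J\subseteq E\subseteq[n-1]\quad\Longrightarrow\quad
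G_n^{(E)}\subseteq G_n^{(J)} .
\end{equation}

\subsection{The groups and their diagrams}

A \emph{forest} is a finite non-empty sequence of finite rooted binary trees,
drawn with the roots on top. It is \emph{trivial} if each tree is a single
vertex, and $1_n$ denotes the trivial forest with $n$ roots. The product $FK$
is formed by attaching the roots of $K$ to the leaves of $F$ in order, when
their numbers agree.

Let $F$ have $m$ roots and $n$ leaves. Let $J(F)$ be the set of $j\in[n-1]$
such that the leaves $j$ and $j+1$ lie in the same tree, and put
$\kappa_F\defeq\kappa_{J(F)}$. For $b\in B_m$ let $F^b$ be the forest obtained
by moving the $r$th tree of $F$, for each $r$, to the position where the $r$th
strand of $b$ ends.

A \emph{diagram} is a triple $(F_-,g,F_+)$, where $g\in G_n$ and the forests
$F_\pm$ have $n$ leaves. The roots of $F_-$ are its \emph{heads} and those of
$F_+$ its \emph{feet}. Its \emph{expansion} by a forest $K$ with $n$ roots is
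\[
(F_-K,\ \kappa_K(g),\ F_+K^g).
\]
Two diagrams are equivalent if they have a common expansion. (Expansions at
different strands commute, so this is the equivalence relation generated by
doubling one strand at a time.) The equivalence classes form a groupoid
$\grpd$. Two classes can be multiplied when the first has as many feet as the
second has heads, by expanding until the rule
\[
(F_-,g,F)(F,h,F_+)=(F_-,gh,F_+)
\]
applies. See \cite{brin07,brady08}, and \cite{witzel19} for the language of
groupoids.

\begin{definition}
The group $G$ consists of the elements of $\grpd$ with one head and one foot.
\end{definition}

We write $F$ for the class of $(F,1,1_n)$ and $g$ for the class of
$(1_n,g,1_n)$. This respects products of forests and of braids, and the class
of $(F_-,g,F_+)$ becomes $F_-gF_+^{-1}$. We need only two rules of calculation.

\begin{observation}\label{obs:rules}
The following hold in $\grpd$.
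\begin{enumerate}
\item If $b\in G_m$ and $F$ has $m$ roots, then $bF^b=F\kappa_F(b)$.
\item If $Fg=F'g'$ for forests $F,F'$ and braids $g,g'$, then $F=F'$ and
$g=g'$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), expand $(1_m,b,1_m)$ by $F$. For (2), take a common expansion
\[
(FK,\kappa_K(g),K^g)=\bigl(F'K',\kappa_{K'}(g'),(K')^{g'}\bigr).
\]
The third entry shows how the strands of the middle entry are grouped into
ribbons. Keeping one strand from each ribbon gives $g=g'$. Hence $K=K'$, and
then $F=F'$.
\end{proof}

\subsection{The poset}

For $\tau\in\grpd$ with one head and $m$ feet, let $[\tau]\defeq\tau G_m$ and
define the \emph{height} of $[\tau]$ to be $f([\tau])\defeq m$. Let $\Poset$ be
the set of all these cosets. (In \cite{bux16} they are called dangling
spraiges.) Declare that
\[
[\tau]\le[\tau F]\qquad\text{for every forest $F$ with $m$ roots.}
\]
The set of elements above $[\tau]$ does not depend on the representative
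$\tau$. Indeed, for $b\in G_m$ we have $[\tau bF^b]=[\tau F]$ by
Observation~\ref{obs:rules}(1), and $F\mapsto F^b$ permutes the forests with
$m$ roots. Thus $\le$ is transitive. A non-trivial forest raises the height,
so $\le$ is a partial order. The group $G$ acts on $\Poset$ by left
multiplication, preserving order and height.


\section{The poset complex}\label{sec:complex}

The realization $|\mathcal{Q}|$ of a poset $\mathcal{Q}$ is the simplicial
complex of its finite chains. Let $X\defeq|\Poset|$, and let $X^{\le n}$ be the
full subcomplex on the vertices of height at most $n$. We will apply the
following result to this filtration.

\begin{brownscriterion}[{\cite[Corollary~3.3]{brown87}}]
Let a group act on a contractible CW-complex $Y$, permuting the cells, with all
cell stabilizers of type $\F_\infty$. Let $Y_1\subseteq Y_2\subseteq\cdots$ be
invariant subcomplexes with union $Y$, each having finitely many orbits of
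cells. If for every $d$ all but finitely many of the pairs $(Y_n,Y_{n-1})$ are
$d$-connected, then the group is of type $\F_\infty$.
\end{brownscriterion}

\begin{lemma}[Contractibility]\label{lem:contractible}
The complex $X$ is contractible.
\end{lemma}

\begin{proof}
Every element of $\Poset$ has the form $[TgF^{-1}]$ for a tree $T$, and lies
below $[Tg]=[T]$. For any trees $T,T'$ there are forests with $TK=T'K'$. So
$\Poset$ is directed, and every finite subcomplex of $X$ lies in a cone.
\end{proof}

\begin{lemma}[Orbits and stabilizers]\label{lem:action}
Each $X^{\le n}$ has finitely many $G$-orbits of simplices, and the stabilizer
of each simplex is of type $\F_\infty$.
\end{lemma}

\begin{proof}
If $[\tau]$ and $[\tau']$ both have height $m$ then $\tau'\tau^{-1}\in G$. So
$G$ is transitive on the vertices of height $m$, and the stabilizer of $[\tau]$
is $\tau G_m\tau^{-1}\cong G_m$. Above a given vertex there are only finitely
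many vertices of height at most $n$, since there are only finitely many forests
with at most $n$ leaves. This proves the first claim. It also shows that the
stabilizer of a simplex has finite index in the stabilizer of its least vertex,
and so is commensurable with some $PB_m$. The group $PB_m$ is an iterated
extension of finitely generated free groups (see Section~\ref{sec:order}), and
type $\F_\infty$ is preserved by extensions and by commensurability.
\end{proof}

Vertices of equal height are never adjacent. So $X^{\le n}$ arises from
$X^{\le n-1}$ by attaching, for each vertex $x$ of height $n$, a cone over the
\emph{descending link} $|\Desc(x)|$, where
$\Desc(x)\defeq\{y\in\Poset\mid y<x\}$.

\subsection*{Chambers in the descending link}

Fix $x=[\tau]$ of height $n$. Let $\For_n$ be the finite poset of non-trivial
forests with $n$ leaves, where $F\le F'$ if $F=KF'$ for some forest $K$. For
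$g\in G_n$ and $F\in\For_n$ put $\langle g,F\rangle\defeq[\tau gF^{-1}]$, and
define the \emph{chamber} of $g$ to be
\[
\Cham_g\defeq\{\langle g,F\rangle\mid F\in\For_n\}.
\]

\begin{lemma}[Chambers]\label{lem:chambers}
With this notation, the following hold.
\begin{enumerate}
\item $\Desc(x)$ is the union of the chambers $\Cham_g$, $g\in G_n$.
\item $\langle g,F\rangle$ lies in $\Cham_{g'}$ if and only if
$g'\in gG_n^{(J(F))}$.
\item $\Cham_g$ is closed upward in $\Desc(x)$, and
$F\mapsto\langle g,F\rangle$ is an isomorphism of posets $\For_n\to\Cham_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\xi]<x$ if and only if $\xi F\in\tau G_n$ for some $F\in\For_n$. This
is (1).

Let $F$ have $m$ roots. Then $\langle g,F\rangle=\langle g',F'\rangle$ if and
only if there is a $b\in G_m$ with
\[
g'(F')^{-1}=gF^{-1}b=g\kappa_F(b)(F^b)^{-1}.
\]
Inverting both sides and using Observation~\ref{obs:rules}(2), we see that this
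equation means $g'=g\kappa_F(b)$ and $F'=F^b$. This proves (2). If moreover
$g'=g$, then $b$ is pure and $F'=F$. So the map in (3) is bijective.

The elements above $\langle g,F\rangle$ are the $[\tau gF^{-1}K]$ with $K$ a
forest. Such an element lies in $\Desc(x)$ if and only if $KF'\in FG_n$ for
some $F'\in\For_n$. By Observation~\ref{obs:rules}(2) this means $F=KF'$, and
then the element equals $\langle g,F'\rangle$. This proves (3).
\end{proof}


\section{Combing}\label{sec:combing}

This section concerns only braids.

\subsection{A well-order on the braid group}\label{sec:order}

Let $\sigma_1,\sigma_2,\dots$ be the standard generators of the braid groups,
and for $r<s$ let
\[
A_{r,s}\defeq(\sigma_{s-1}\cdots\sigma_{r+1})\,\sigma_r^2\,
(\sigma_{s-1}\cdots\sigma_{r+1})^{-1}.
\]
In this pure braid, strand $s$ passes in front of the strands between $r$ and
$s$, circles strand $r$, and returns the way it came. For $k\le n$ we view
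$PB_k$ as a subgroup of $PB_n$ by adding vertical strands on the right.
Deleting the strands $k+1,\dots,n$ is a retraction $q_k\colon PB_n\to PB_k$.

\begin{artinstheorem}[{\cite{artin47}, \cite[Section~1.3]{kassel08}}]
For $k\ge2$, the kernel $U_k$ of $q_{k-1}\colon PB_k\to PB_{k-1}$ is free with
basis $A_{1,k},\dots,A_{k-1,k}$.
\end{artinstheorem}

Fix representatives for the cosets of $PB_n$ in $B_n$. Since
$PB_k=PB_{k-1}\ltimes U_k$, every $g\in B_n$ has a unique \emph{combed form}
\[
g=t\,u_2u_3\cdots u_n ,
\]
where $t$ is one of the representatives and $u_k\in U_k$. Note that
$q_k(t^{-1}g)=u_2\cdots u_k$. This gives the following rule.

\begin{observation}\label{obs:coordinates}
Let $h\in PB_n$ with $q_k(h)\in U_k$. Then the combed form of $gh$ begins with
the factors $t,u_2,\dots,u_{k-1},\,u_kq_k(h)$.
\end{observation}

Let $w(g)$ be the word that lists the strands of $g$ in the order in which they
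reach the bottom, from left to right. This word determines $t$ and is
determined by it. Order these words lexicographically. Write $|u|$ for the
length of $u\in U_k$ in Artin's basis, and well-order $U_k$ by length, breaking
ties arbitrarily.

\begin{definition}
The order $\prec$ on $B_n$ compares the tuples $(w(g),u_2,\dots,u_n)$
lexicographically.
\end{definition}

A lexicographic product of finitely many well-orders is a well-order, so
$\prec$ well-orders $B_n$, and hence $G_n$. We also write $\prec$ for the order
on $U_k$ chosen above.

\subsection{Five ribbons suffice}

\begin{lemma}[Descent by a generator]\label{lem:generator}
Let $J\subseteq[n-1]$ have blocks $I_1<\dots<I_m$. Suppose that $g\in B_n$ and
$b\in B_m$ satisfy $g\kappa_J(b)\prec g$.
\begin{enumerate}
\item If $b$ is not pure, then $g\kappa_J(\sigma_r)\prec g$ for some $r<m$.
\item If $b$ is pure, then $g\kappa_J(A_{r,s}^{\varepsilon})\prec g$ for some
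$r<s\le m$ and $\varepsilon=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut $w(g)$ into subwords $w_1,\dots,w_m$ of lengths $|I_1|,\dots,|I_m|$.
The word $w(g\kappa_J(b))$ is a non-trivial rearrangement of these subwords. It
differs from $w(g)$, so it must be smaller. This would be impossible if the
first letters of $w_1,\dots,w_m$ were increasing. Hence some $w_{r+1}$ has a
smaller first letter than $w_r$. Right multiplication by $\kappa_J(\sigma_r)$
swaps these two subwords, and so decreases $w(g)$.

(2) Here $b\ne1$. Let $s$ be least with $q_s(b)\neq1$. Then $s\ge2$ and
$q_s(b)\in U_s$, so we can write $q_s(b)$ as a reduced word
\[
q_s(b)=A_{r_1,s}^{\varepsilon_1}\cdots A_{r_\ell,s}^{\varepsilon_\ell},
\qquad \ell\ge1,\quad \varepsilon_i=\pm1 .
\]
Let $k\defeq\min I_s$ and $J'\defeq J\cap[k-1]$. The blocks of $J'$ in $[k]$
are $I_1,\dots,I_{s-1},\{k\}$, and so
$q_k\circ\kappa_J=\kappa_{J'}\circ q_s$ on $PB_m$. For $r<s$, the braid
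$y_r\defeq\kappa_{J'}(A_{r,s})$ has strand $k$ circling the ribbon
$I_r=\{i,\dots,j\}$. Explicitly,
\begin{align*}
y_r&=(\sigma_{k-1}\cdots\sigma_{j+1})(\sigma_j\cdots\sigma_i)
(\sigma_i\cdots\sigma_j)(\sigma_{k-1}\cdots\sigma_{j+1})^{-1}\\
&=A_{i,k}A_{i+1,k}\cdots A_{j,k},
\end{align*}
as one sees by canceling in the last product. Therefore
\[
v\defeq q_k(\kappa_J(b))=y_{r_1}^{\varepsilon_1}\cdots
y_{r_\ell}^{\varepsilon_\ell}\in U_k .
\]
The $y_r$ are non-empty positive words in pairwise disjoint sets of letters. So
this expression for $v$ is still reduced when spelled in the basis of $U_k$. In
particular $v\ne1$. Let $u_k$ be the factor in $U_k$ of the combed form of $g$.
By Observation~\ref{obs:coordinates}, our hypothesis says that
$u_kv\prec u_k$.

We claim that $u_ky_{r_1}^{\varepsilon_1}\prec u_k$. If $\ell=1$ this is what
we just showed. If $\ell>1$, then $u_ky_{r_1}^{\varepsilon_1}$ is an interior
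vertex of the geodesic from $u_k$ to $u_kv$ in the Cayley tree of $U_k$. Along
a geodesic in a tree, the distance to a fixed vertex first strictly decreases
and then strictly increases (either phase may be empty). Hence
\[
|u_ky_{r_1}^{\varepsilon_1}|<\max\{|u_k|,|u_kv|\}=|u_k| ,
\]
which proves the claim. Since
$q_k(\kappa_J(A_{r_1,s}^{\varepsilon_1}))=y_{r_1}^{\varepsilon_1}$,
Observation~\ref{obs:coordinates} now gives
$g\kappa_J(A_{r_1,s}^{\varepsilon_1})\prec g$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.3,
  rib/.style={preaction={draw=white,line width=9pt},draw=#1,line width=5pt}]
 \draw[rib=black!70] (0.5,-1.5) to[out=-90,in=170] (1.5,-2.1);
 \foreach \x in {0,1,2,4} {\draw[rib=black!25] (\x,0) -- (\x,-3);}
 \draw[rib=black!70] (3,0) to[out=-90,in=10] (1.5,-0.9)
   to[out=190,in=90] (0.5,-1.5);
 \draw[rib=black!70] (1.5,-2.1) to[out=-10,in=90] (3,-3);
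 \node[above] at (1,0) {$I_r$};
 \node[above] at (3,0) {$I_s$};
\end{tikzpicture}
\caption{The braid $\kappa_J(A_{r,s})$ as a cabling with five ribbons.}
\label{fig:five}
\end{figure}

\begin{theorem}[Five ribbons]\label{thm:five}
Let $g\in G_n$ and $J\subseteq[n-1]$. If $g$ is not the least element of
$gG_n^{(J)}$, then there is a set $E$ with $J\subseteq E\subseteq[n-1]$ and
$|E|\ge n-5$ such that $g$ is not the least element of $gG_n^{(E)}$.
\end{theorem}

\begin{proof}
Let $m=n-|J|$. By Lemma~\ref{lem:generator} we have $g\kappa_J(c)\prec g$,
where $c\in G_m$ is either $A_{r,s}^{\pm1}$ or $\sigma_r$. In the second case
put $s=r+1$. Sort the strands of $c$ into five groups: those to the left of
$r$, the strand $r$, those between $r$ and $s$, the strand $s$, and those to
the right of $s$. Each non-empty group runs through $c$ as a ribbon. So
$\kappa_J(c)$ is a cabling with at most five ribbons, each beginning at a union
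of blocks of $J$; see Figure~\ref{fig:five}. In other words,
$\kappa_J(c)\in G_n^{(E)}$ for a set $E\supseteq J$ with at most five blocks.
\end{proof}


\section{Descending links in the poset complex}\label{sec:links}

By convention, $(-1)$-connected means non-empty and every space is
$(-2)$-connected. We call a poset $d$-connected if its realization is. A chain
lies in an upward closed subset as soon as its least element does. So for
upward closed subsets of a poset, realization commutes with unions as well as
with intersections. We use this without further comment.

\subsection{Complexes of forests}

We begin with a standard gluing principle.

\begin{lemma}[Gluing]\label{lem:gluing}
Let $d\ge-1$, and let a simplicial complex $Y$ be the union of $d$-connected
subcomplexes $Y_i$, indexed by a non-empty well-ordered set. Suppose that
$Y_i\cap\bigcup_{j<i}Y_j$ is $(d-1)$-connected for every $i$ other than the
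least. Then $Y$ is $d$-connected.
\end{lemma}

\begin{proof}
The union of two $d$-connected complexes with $(d-1)$-connected intersection is
$d$-connected, by the theorems of van Kampen, Mayer--Vietoris and Hurewicz. An
increasing union of $d$-connected complexes is $d$-connected, since spheres are
compact. Now apply transfinite induction.
\end{proof}

For $E\subseteq[n-1]$ put
\[
\For(E)\defeq\{F\in\For_n\mid J(F)\subseteq E\}.
\]
This set is closed upward in $\For_n$. We have $\For([n-1])=\For_n$ and
$\For(E)\cap\For(E')=\For(E\cap E')$. Let $\match(E)$ be the simplicial complex
whose simplices are the non-empty subsets of $E$ containing no two consecutive
integers. These are matching complexes of subgraphs of a path, and their
topology is well known; see for example \cite{kozlov99}.

\begin{observation}\label{obs:matching}
The complexes $|\For(E)|$ and $\match(E)$ are homotopy equivalent.
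\end{observation}

\begin{proof}
A caret is a vertex together with its two children. For $F\in\For(E)$, let
$e(F)$ be the forest with the same leaves that retains just those carets of $F$
whose children are both leaves. Then $e$ is an order-preserving retraction of
$\For(E)$ onto the subposet of forests whose trees have at most two leaves, and
$F\le e(F)$ for all $F$. Pointwise comparable poset maps are homotopic
\cite[1.3]{quillen78}, so $e$ is a homotopy equivalence. The map
$F\mapsto J(F)$ identifies the image of $e$ with the poset of simplices of
$\match(E)$ under reverse inclusion.
\end{proof}

\begin{lemma}[Unions of large subcomplexes]\label{lem:forests}
Let $d\ge-1$ and $E\subseteq[n-1]$ with $|E|\ge4d+5$.
\begin{enumerate}
\item $\For(E)$ is $d$-connected.
\item If $E_1,\dots,E_p\subseteq E$, where $p\ge1$ and $|E\setminus E_i|\le4$
for all $i$, then $\For(E_1)\cup\dots\cup\For(E_p)$ is $(d-1)$-connected.
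\end{enumerate}
\end{lemma}

\begin{proof}
For $d=-1$, the set $E$ is non-empty, which gives (1), and (2) is vacuous. Let
$d\ge0$. By induction, both statements hold with $d-1$ in place of $d$ for
every subset of $E$ that omits at most four elements.

For (1) we may consider $\match(E)$, by Observation~\ref{obs:matching}. Let
$j=\min E$. If $j+1\notin E$, then $\match(E)$ is a cone with apex $j$.
Otherwise it is the union of the cone $\match(E\setminus\{j+1\})$, with apex
$j$, and the cone $\match(E\setminus\{j,j+2\})$, with apex $j+1$. They
intersect in $\match(E\setminus\{j,j+1,j+2\})$, which is $(d-1)$-connected by
induction. Now apply Lemma~\ref{lem:gluing}.

For (2), each $\For(E_i)$ is $(d-1)$-connected by induction. For $i>1$ it meets
the union of its predecessors in $\bigcup_{l<i}\For(E_i\cap E_l)$. This is
$(d-2)$-connected, by the inductive statement (2) for the set $E_i$. Again
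Lemma~\ref{lem:gluing} applies.
\end{proof}

\subsection{Adding the chambers in order}

\begin{theorem}[Connectivity of descending links]\label{thm:links}
Let $d\ge-1$, and let $x\in\Poset$ have height $n\ge4d+6$. Then $\Desc(x)$ is
$d$-connected.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:gluing} to the cover of $\Desc(x)$ by the chambers
$\Cham_g$, with $G_n$ ordered by $\prec$. Each chamber is closed upward and
isomorphic to $\For([n-1])$ by Lemma~\ref{lem:chambers}, and so is
$d$-connected by Lemma~\ref{lem:forests}(1).

Suppose that $g$ is not the least element of $G_n$. By
Lemma~\ref{lem:chambers}, the intersection
$\Cham_g\cap\bigcup_{g'\prec g}\Cham_{g'}$ is isomorphic to
\[
\Old_g\defeq\bigl\{F\in\For_n\bigm|
g\text{ is not the least element of }gG_n^{(J(F))}\bigr\}.
\]
Let $E_1,\dots,E_p$ be all the sets $E\subseteq[n-1]$ with $|E|\ge n-5$ such
that $g$ is not the least element of $gG_n^{(E)}$. Theorem~\ref{thm:five} with
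$J=\emptyset$ shows that $p\ge1$. Moreover,
\[
\Old_g=\For(E_1)\cup\dots\cup\For(E_p).
\]
Here the inclusion ``$\subseteq$'' is Theorem~\ref{thm:five} with $J=J(F)$, and
``$\supseteq$'' follows from \eqref{eq:monotone}. Each $E_i$ omits at most four
elements of $[n-1]$, so $\Old_g$ is $(d-1)$-connected by
Lemma~\ref{lem:forests}(2). Thus the hypotheses of Lemma~\ref{lem:gluing} hold.
\end{proof}

Attaching cones along $d$-connected subcomplexes produces a $(d+1)$-connected
pair. This gives the last hypothesis of Brown's Criterion.

\begin{corollary}\label{cor:pairs}
For $d\ge-1$ and $n\ge4d+6$, the pair $(X^{\le n},X^{\le n-1})$ is
$(d+1)$-connected.\qed
\end{corollary}


\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Let $G$ be $\Vbr$ or $\Fbr$, and let $X$ be its poset complex, filtered by the
invariant subcomplexes $X^{\le n}$. The complex is contractible
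(Lemma~\ref{lem:contractible}). Its cell stabilizers are of type $\F_\infty$,
and each $X^{\le n}$ has finitely many orbits of cells
(Lemma~\ref{lem:action}). For every $d$, all but finitely many of the pairs
$(X^{\le n},X^{\le n-1})$ are $d$-connected (Corollary~\ref{cor:pairs}). By
Brown's Criterion, $G$ is of type $\F_\infty$.
\end{proof}


\end{document}
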